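\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\text{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Quadratic characters along binary quartic forms]{Quadratic characters along binary quartic forms and zero-free regions for elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis for real Dirichlet characters, we prove an asymptotic formula for the mean of $L(1/2,\chi_{8d})$ as $d$ runs over the odd square-free values of a binary quartic form. The leading constant contains the reciprocal of the $L$-function of an elliptic curve, evaluated at the edge of the critical strip. Our error term saves a factor $(\log X)^{3/4-\epsilon}$. We show that any power saving along the critical line would give a zero-free half-plane for the $L$-function of the curve. We also show that the $L$-function of a hyperelliptic curve of genus $g$ cannot vanish to order greater than $g$ at $s=1$.
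\end{abstract}

\maketitle

\section{Introduction}

Let $L(s,E)=\sum\lambda(n)n^{-s}$ denote the $L$-function of an elliptic curve $E$ over $\Q$, with $s=\sigma+it$, normalized so that the critical strip is $0<\sigma<1$. The quasi-Riemann hypothesis for $E$ asks for some $\theta<1$ such that $L(s,E)\ne0$ when $\sigma>\theta$.

The corresponding problem in degree one has changed greatly in a short time. In 2022, Mossinghoff, Trudgian and Yang \cite{MTY} showed that $\zeta(s)\neq0$ when
\[
\sigma\ge1-\frac{1}{55.241(\log\abs{t})^{2/3}(\log\log\abs{t})^{1/3}},\quad\abs{t}\ge3.
\]
A 2026 preprint of OpenAI \cite{OAI} replaces this by the half-plane $\sigma>7/8$ for all Dirichlet $L$-functions, and Liu \cite{Liu} extends the method to Hecke $L$-functions over number fields. In November 2026, Alp\"oge announced a formally verified proof of the Riemann hypothesis for $\zeta(s)$, together with its extension to Dirichlet $L$-functions. We know of this through the account of Sono \cite{Sono}, who also describes the obstacles in degree two. For $E$ without complex multiplication, the widest region known still has the classical shape
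\begin{equation}\label{classical}
\sigma\ge1-\frac{c_E}{\log(\abs{t}+2)}.
\end{equation}

In this article we ask what the Riemann hypothesis in degree one can say about the $L$-functions of curves. Throughout, RH means the Riemann hypothesis for $\zeta(s)$ and for all $L(s,\chi)$ with $\chi$ real. We keep it as a stated hypothesis. Our aim was to widen \eqref{classical}, and we fall short of this. We identify a mean value of Dirichlet $L$-functions in which a power saving would yield a zero-free half-plane for $L(s,E)$, and we evaluate it at the central point with a logarithmic saving.

Let $F$ be an integral binary quartic form with non-zero discriminant. We suppose that $F$ is \emph{admissible}: it takes an odd value, and no square of a prime divides all its values. Let $\mathcal F$ be the set of $k\in\Z^2$ for which $F(k)$ is odd and square-free, and write
\[
\chi_k(n)=\leg{8F(k)}{n}.
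\]
For $k\in\mathcal F$ this is a primitive character of conductor $8\abs{F(k)}$. By a \emph{weight} we mean a smooth function $W\ge0$ on $\R^2$, not identically zero, with compact support in one of the sets $\{F>0\}$, $\{F<0\}$. Put
\[
M(s;X)=\sum_{k\in\mathcal F}W(k/X)L(s,\chi_k),\qquad\widehat W(0)=\int_{\R^2}W(x)\dd x.
\]
From now on $E$ is the Jacobian of the curve $w^2=2F(x,y)$. Averaging the Euler factors of $L(s,\chi_k)$ one at a time produces a function
\begin{equation}\label{Zfactor}
Z(s)=\frac{\zeta(2s)\,U(s)}{L(s+\frac12,E)},
\end{equation}
where $U(s)$ is an absolutely convergent Euler product without zeros in $\sigma>0$ (see Section~\ref{subsecLocal}). Our main result is the following.

\begin{theorem}\label{Main}
Assume RH. For every admissible $F$, every weight $W$ and every $\epsilon>0$,
\[
M(\tfrac12;X)=\frac{2\widehat W(0)U(\frac12)}{L(1,E)}X^2\log X+O\bigl(X^2(\log X)^{1/4+\epsilon}\bigr).
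\]
\end{theorem}

The mean of $L(1/2,\chi_d)$ over all fundamental discriminants was found by Jutila \cite{Jutila}. Among thinner families, the values of $n^2-4$ have been treated by spectral methods \cite{BF}, and Munshi \cite{Munshi} considered twists of a modular form by sums of two squares. We are not aware of an earlier formula for a quartic form. Our family has about $X^2$ members, of conductor about $X^4$, so each approximate functional equation is as long as the family is large. Degree four is likewise the critical case in the divisor problem for binary forms, which Daniel \cite{Daniel} settled with a logarithmic saving.

The proof of Theorem~\ref{Main} has three components.
\begin{itemize}
\item Up to a small term and a rotation, the function $k\mapsto\chi_k(p)$ on $\mathbb F_p^2$ is its own Fourier transform. Poisson summation therefore returns us to the family we started from, to which RH applies. This is the main point.
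\item We bound the moments of $L(1/2+it,\chi_k)$ by the method of Soundararajan \cite{Sound}.
\item We shorten the approximate functional equation by a power of $\log X$, and estimate what was removed by these moment bounds. This device is due to Soundararajan and Young \cite{SY}.
\end{itemize}

We next describe the connection with zeros. Let $a=0$ or $a=1$ according as $F$ is positive or negative on the support of $W$, and set
\[
\gamma(s)=\Bigl(\frac8\pi\Bigr)^{1/2-s}\frac{\Gamma(\frac{1-s+a}2)}{\Gamma(\frac{s+a}2)},\qquad I(s)=\int_{\R^2}W(x)\abs{F(x)}^{1/2-s}\dd x.
\]
The recipe of \cite{CFKRS} predicts that
\[
\Delta(s;X):=M(s;X)-X^2\widehat W(0)Z(s)-X^{4-4s}\gamma(s)I(s)Z(1-s)
\]
is smaller than $X^2$ by a power of $X$ on the critical line.

\begin{theorem}\label{Criterion}
Assume RH, and let $0<\delta\le1$. Suppose that for each weight $W$ there is an $A$ such that $\Delta(\frac12+it;X)\ll X^{2-\delta}(1+\abs{t})^A$ for all real $t$ and all $X\ge1$. Then there are no zeros of $L(\sigma+it,E)$ with
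\[
\sigma>1-\frac{\delta}{4+2\delta}.
\]
\end{theorem}

Every elliptic curve over $\Q$ arises from an admissible form, as we check in Section~\ref{secApplications}. The idea that a hypothesis in degree one can keep zeros in degree two away from the $1$-line goes back to Iwaniec, Luo and Sarnak \cite{ILS}, whose hypothesis concerns exponential sums over primes.

Theorem~\ref{Main} depends on an intermediate result. Let $\tilde v(u)$ be an entire function that decays faster than any power of $\abs{u}$ in vertical strips, and define
\begin{equation}\label{Bdef}
v(y)=\frac1{2\pi i}\int_{(1)}\tilde v(u)y^{-u}\dd u,\qquad B_k(N)=\sum_{n\ge1}\frac{\chi_k(n)}{\sqrt n}v(n/N).
\end{equation}

\begin{theorem}[Level of distribution]\label{Level}
Assume RH. There is a constant $C$ such that, for $X\ge2$ and $1\le N\le X^2$,
\begin{multline*}
\sum_{k\in\mathcal F}W(k/X)B_k(N)=\frac{X^2\widehat W(0)}{2\pi i}\int_{(1)}Z(\tfrac12+u)\tilde v(u)N^u\dd u\\
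+O\Bigl(X^2\Bigl(\frac N{X^2}\Bigr)^{1/80}(\log X)^C\Bigr).
\end{multline*}
\end{theorem}

For comparison, square-root cancellation in the complete sums, applied to each $n$ separately, reaches only $N=X^{4/3}$.

We record one further consequence of the same duality. Let $\mathcal C$ be a curve $w^2=f(x)$ over $\Q$ of genus $g\geq1$, and normalize $L(s,\mathcal C)$ to converge absolutely for $\sigma>1$. For general $\mathcal C$ of large genus no continuation is known. Weil's bound gives $L(\sigma,\mathcal C)\gg(\sigma-1)^{2g}$.

\begin{theorem}\label{Hyper}
Assume RH. For every $\epsilon>0$ we have $L(\sigma,\mathcal C)\gg(\sigma-1)^{g+1/2+\epsilon}$ as $\sigma\to1^+$. In particular, if $L(s,\mathcal C)$ is meromorphic at $s=1$, its order of vanishing there is at most $g$.
\end{theorem}

The plan of the article is as follows. Section~\ref{secApplications} gives some quick consequences. Section~\ref{secPrelims} collects known results, and Section~\ref{secLemmas} proves the lemmas we need. Sections~\ref{secMain} to~\ref{secHyper} prove Theorems~\ref{Main}, \ref{Level}, \ref{Criterion} and~\ref{Hyper}, in that order. Section~\ref{secFuture} discusses what is left open.

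Implied constants may depend on $F$, $W$, $v$ and $\epsilon$. The letter $C$ denotes a positive constant, depending at most on $F$, which may change from line to line. We use $\abs{k}$ for the maximum norm, $\tau$ for the divisor function, $\omega$ for the number of distinct prime factors, and $e(x)=e^{2\pi ix}$.

\section{Some immediate applications}\label{secApplications}

The form $F=x^4+y^4$ is admissible, and here $E$ is the congruent number curve $y^2=x^3-x$. Theorem~\ref{Main} thus evaluates the mean of $L(1/2,\chi_{8d})$ over odd square-free sums of two fourth powers, counted with multiplicity.

Now let $E$ be any elliptic curve over $\Q$. Choose a model $y^2=x^3+Ax+B$ for its quadratic twist by $2$, with $A$ and $B$ even integers, and put $F=y(x^3+Axy^2+By^3)$. Then $F(1,1)$ is odd. The third difference of $F(x,1)$ is $6$, so no square of a prime divides every value. Hence $F$ is admissible, and $w^2=2F(x,y)$ is a model of $E$. So Theorem~\ref{Criterion} applies to every elliptic curve over $\Q$.

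Finally, for $r>1$, Lemma~\ref{moments} below bounds the $r$th absolute moment of $L(1/2,\chi_k)$ over $\abs{k}\le X$ by $X^2(\log X)^{r(r+1)/2+\epsilon}$. Theorem~\ref{Main} and H\"older's inequality, with $r$ close to $1$, then give
\[
\#\{k\in\mathcal F:\abs{k}\le X,\ L(\tfrac12,\chi_k)\ne0\}\gg X^2(\log X)^{-1/2-\epsilon}
\]
for large $X$, on RH.

\section{Preliminaries}\label{secPrelims}

We use the notation $\chi_k$ for all $k\in\Z^2$. If $F(k)\neq0$ it is a character modulo $8\abs{F(k)}$, and it is principal exactly when $2F(k)$ is a square. If $F(k)=0$ then $L(s,\chi_k)=1$.

\subsection{Bounds near the 1-line}
Since $E$ is modular \cite{BCDT}, $L(s,E)$ is entire and has polynomial growth in vertical strips. The classical zero-free regions \cite[Ch.~5]{IK} give, for $\sigma\ge1$,
\begin{equation}\label{oneline}
L(s,E)^{\pm1},\ \zeta(s)^{-1}\ll(\log(\abs{t}+2))^C,\qquad\zeta(s)\ll\abs{t}^{-1}+\log(\abs{t}+2).
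\end{equation}

\subsection{Local densities}\label{subsecLocal}
For odd $p$ put
\[
\alpha_p=-\sum_{x\in\mathbb P^1(\mathbb F_p)}\leg{8F(x)}{p}.
\]
This is well defined because $F$ has even degree. For all but finitely many $p$, the curve $w^2=2F(x,y)$ and its Jacobian both have $p+1-\alpha_p$ points over $\mathbb F_p$. For such $p$ we have $\alpha_p=\lambda(p)\sqrt p$ with $\abs{\lambda(p)}\le2$. Consequently
\begin{equation}\label{bias}
\frac1{p^2}\sum_{k\bmod p}\chi_k(p)=-\frac{(p-1)\alpha_p}{p^2}=-\frac{\lambda(p)}{\sqrt p}+O(p^{-3/2}).
\end{equation}
Suppose $p$ does not divide the discriminant of $F$. By Hensel's lemma, the vectors $k\not\equiv0\pmod p$ with $p^2\mid F(k)$ lie in at most four lattices of index $p^2$. So for square-free $\ell$, the density of the $k$ with $\ell^2\mid F(k)$ satisfies
\begin{equation}\label{density}
\varrho(\ell)\le C^{\omega(\ell)}\ell^{-2}.
\end{equation}

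Let $\Omega_p$ be the set of $k\in\Z_p^2$ with $p^2\nmid F(k)$ if $p$ is odd, and with $F(k)$ odd if $p=2$. It has positive measure, by admissibility. We define
\[
Z(s)=\prod_pZ_p(s),\qquad Z_p(s)=\int_{\Omega_p}\bigl(1-\chi_k(p)p^{-s}\bigr)^{-1}\dd k.
\]
For $\sigma>0$ the integrand has positive real part, so $Z_p(s)\ne0$. On multiplication by $1-p^{-2s}$ the integrand becomes $1+\chi_k(p)p^{-s}$ if $p\nmid 2F(k)$, and $1-p^{-2s}$ otherwise. Hence \eqref{bias} and \eqref{density} give
\[
(1-p^{-2s})Z_p(s)=1-\lambda(p)p^{-1/2-s}+O(p^{-3/2}+p^{-1-2\sigma}).
\]
This proves \eqref{Zfactor}, with $U(s)$ holomorphic and non-zero for $\sigma>0$, and bounded in each half-plane $\sigma\ge\sigma_0>0$. Also $U(1/2)>0$.

\subsection{An upper bound for $\log\abs{L}$}
Put $w_x(n)=n^{-1/\log x}\log(x/n)/\log x$ for $n\le x$, and $w_x(n)=0$ for $n>x$. Note that $0\le1-w_x(n)\le2\log n/\log x$. Assume RH, and let $\chi$ be a real non-principal character modulo $q$. For $x\ge16$,
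\begin{equation}\label{SoundIneq}
\log\abs{L(\tfrac12+it,\chi)}\le\Re\sum_{2\le n\le x}\frac{\Lambda(n)\chi(n)w_x(n)}{n^{1/2+it}\log n}+O\Bigl(\frac{\log (q(\abs{t}+2))}{\log x}\Bigr).
\end{equation}
For primitive $\chi$ this is Soundararajan's inequality \cite{Sound}, in the form given by Chandee \cite[Thm.~2.1]{Chandee}. Passing to an imprimitive character alters the difference between the left side and the sum by $\ll\sum_{p\mid q}\sum_j(1-w_x(p^j))p^{-j/2}\ll\log q/\log x$. So \eqref{SoundIneq} holds in that case too.

\subsection{Rational points}
A curve of positive genus over $\Q$ has $O((\log2H)^C)$ rational points of height at most $H$, by theorems of N\'eron and Mumford \cite[\S B.6]{HS}. Writing $d(h)$ for the greatest common divisor of the coordinates of $h$, we deduce that for each fixed $j$ and all $H\ge1$,
\begin{equation}\label{Neron}
\sum_{\substack{0<\abs{h}\le H\\2F(h)\text{ a square}}}\tau(d(h))^j\ll H(\log2H)^{O(1)}.
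\end{equation}

\section{Required lemmas}\label{secLemmas}

We begin with the duality. For odd $n$ and $h=(h_1,h_2)\in\Z^2$, let
\[
G_n(h)=\sum_{k\bmod n}\chi_k(n)e(h\cdot k/n),\qquad h^\perp=(h_2,-h_1).
\]
Since $\chi_{uk}(n)=\chi_k(n)$ for $(u,n)=1$, we have $G_n(uh)=G_n(h)$. By the Chinese remainder theorem, $G_n(h)$ is therefore multiplicative in $n$.

\begin{lemma}\label{duality}
Let $p$ be an odd prime. If $p\nmid d(h)$, then
\begin{equation}\label{selfdual}
G_p(h)=p\,\chi_{h^\perp}(p)+\alpha_p.
\end{equation}
If $p^\nu\,\|\,d(h)$ with $\nu\ge0$, then $\abs{G_{p^{\nu+1}}(h)}\le3p^{2\nu+1}$, and $G_{p^j}(h)=0$ for $j>\nu+1$.
\end{lemma}
\begin{proof}
The symbol $\chi_k(p^j)$ depends only on $k$ modulo $p$. So $G_{p^j}(h)$ vanishes unless $h=p^{j-1}h'$ with $h'\in\Z^2$. In that case, summing along each line through the origin gives
\[
G_{p^j}(h)=p^{2j-2}\sum_{x\in\mathbb P^1(\mathbb F_p)}\chi_x(p)^j\bigl(p\,\mathbf 1_{h'\cdot x=0}-1\bigr).
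\]
If $h'\not\equiv0\pmod p$, the only point with $h'\cdot x=0$ is $h'^\perp$. All three claims follow.
\end{proof}

\begin{lemma}\label{dualseries}
Let $h\ne0$, let $d=d(h)$, and let $\ell\ge1$. Then for $\sigma>1$,
\[
\sum_{(n,2\ell)=1}\frac{G_n(h)}{n^{1+s}}=L(s,\chi_{h^\perp})J(s),
\]
where $J(s)$ is holomorphic in $\sigma\ge1/2$, and satisfies there
\[
J(s)\ll\ell\,\tau(d)^Cd^{\max(1-\sigma,0)}(1+\abs{t})\log(2\abs{h}).
\]
\end{lemma}
\begin{proof}
Let $\sigma\ge1/2$. Write $J_p$ and $L_p$ for the Euler factors of $J(s)$ and $L(s+\frac12,E)$, and put $\chi=\chi_{h^\perp}$. For $p\nmid2\ell d$, Lemma~\ref{duality} gives
\begin{align*}
J_p&=\bigl(1+\chi(p)p^{-s}+\alpha_pp^{-1-s}\bigr)\bigl(1-\chi(p)p^{-s}\bigr)\\
&=\bigl(1-\chi(p)^2p^{-2s}\bigr)L_p\bigl(1+O(p^{-3/2})\bigr).
\end{align*}
For $p\mid2\ell$ we have $J_p\ll1$. For any other $p$, with $p^\nu\,\|\,d$, we use Lemma~\ref{duality} and the trivial bound $\abs{G_{p^j}(h)}\le p^{2j}$ for $j\le\nu$. These give $J_p\ll(\nu+1)p^{\nu\max(1-\sigma,0)}$.

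If $F(h^\perp)=0$, then $\prod_p(1-\chi(p)^2p^{-2s})=1$. Otherwise this product is $\zeta(2s)^{-1}$ times a factor of modulus at most $\prod_{p\mid2F(h^\perp)}(1-1/p)^{-1}\ll\log(2\abs{h})$. The lemma now follows from \eqref{oneline}, since $C^{\omega(\ell)}\ll\ell$.
\end{proof}

The next lemma controls square factors. Its first part is an instance of Heath-Brown's square sieve \cite{HB}, and its second follows the lattice method of Greaves \cite{Greaves}.

\begin{lemma}\label{squares}
Let $X\ge2$.
\begin{enumerate}
\item[(i)] Uniformly for integers $0<\abs{m}\le X$, the number of $\abs{k}\le X$ for which $mF(k)$ is a square is $O(X^{5/3}\log X)$.
\item[(ii)] For $1\le R\le X^{1/10}$, the number of $\abs{k}\le X$ such that $\ell^2\mid F(k)$ for some square-free $\ell>R$ is $O(X^2R^{-1/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $X$ large and ignore the $O(X)$ vectors with $F(k)=0$.

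(i) Let $\mathcal P$ be the set of primes in $(X^{1/3},2X^{1/3}]$ not dividing $m$. If $mF(k)$ is a non-zero square, then $\sum_{p\in\mathcal P}(\frac{mF(k)}{p})=\abs{\mathcal P}+O(1)$. We square this sum and add over all $\abs{k}\le X$. For distinct $p,p'\in\mathcal P$, periodicity and \eqref{bias} give
\[
\sum_{\abs{k}\le X}\leg{F(k)}{pp'}\ll X^2(pp')^{-1/2}+Xpp'\ll X^{5/3}.
\]
The count is therefore $\ll X^2/\abs{\mathcal P}+X^{5/3}$.

(ii) Such an $\ell$ has either a divisor in $(R,X^{1/2}]$ or a prime factor $p>X^{1/2}$. By \eqref{density}, the first case accounts for $O(X^2R^{-1/2})$ vectors.

In the second case write $k=dk'$ with $k'$ primitive. There are $O(X^{39/20})$ vectors with $d>X^{1/20}$. For the others $p\nmid d$, so $k'$ lies in one of at most four lattices of index $p^2$. Such a lattice contains $O(X^2/(dp)^2+1)$ primitive vectors of size at most $X/d$. Hence the primes $p\le X^{19/10}$ contribute $O(X^{39/20})$. If $p>X^{19/10}$, then $F(k)=mp^2$ with $m\ll X^{1/5}$, and (i) bounds the number of these $k$ by $O(X^{28/15}\log X)$. As $X^{39/20}\le X^2R^{-1/2}$, the proof is complete.
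\end{proof}

We now bound the moments. The argument is Soundararajan's \cite{Sound}, adjusted for the non-zero mean in \eqref{bias}.

\begin{lemma}\label{moments}
Assume RH, and fix $r>0$ and $\epsilon>0$. For $Y\ge3$, $\abs{t}\le Y$ and $\kappa=1+1/\log Y$,
\begin{equation}\label{sharp}
\sum_{\abs{k}\le Y}\abs{L(\tfrac12+it,\chi_k)}^r\ll Y^2(\log Y)^{r^2/4+\epsilon}\,\frac{\abs{\zeta(\kappa+2it)}^{r/2+r^2/4}}{\abs{L(\kappa+it,E)}^r}.
\end{equation}
Moreover, for all $Y\ge1$ and all real $t$,
\begin{equation}\label{crude}
\sum_{\abs{k}\le Y}\abs{L(\tfrac12+it,\chi_k)}^4\ll Y^2(\log2Y)^C(1+\abs{t})^C.
\end{equation}
\end{lemma}
\begin{proof}
The convexity bound gives \eqref{crude} if $\abs{t}>Y$ or $Y<3$. In the remaining cases it follows from \eqref{sharp}. To prove \eqref{sharp} we may assume that $\epsilon$ is small and $Y$ is large. Put $\mathcal L=\log\log Y$ and
\[
\mathcal M=\sum_{p\le Y}\frac{\frac12\cos(2t\log p)-\lambda(p)\cos(t\log p)}{p},\qquad\mathcal V=\epsilon\mathcal L+\sum_{p\le Y}\frac{\cos^2(t\log p)}p.
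\]
Then $\mathcal M\ll\mathcal L$ and $\epsilon\mathcal L\le\mathcal V\le2\mathcal L$. The Euler products show that
\begin{align*}
\mathcal M&=\tfrac12\log\abs{\zeta(\kappa+2it)}-\log\abs{L(\kappa+it,E)}+O(1),\\
\mathcal V&=(\tfrac12+\epsilon)\mathcal L+\tfrac12\log\abs{\zeta(\kappa+2it)}+O(1).
\end{align*}
It therefore suffices to bound the sum by $Y^2\exp(r\mathcal M+r^2\mathcal V/2+O(\epsilon\mathcal L))$. By RH and Lemma~\ref{squares}(i), the $k$ with $2F(k)$ a square contribute $O(Y^{7/4})$, and we discard them.

We first estimate large values of sums over primes. Let $\xi_p$ be independent random variables, with $\xi_p$ distributed as $\chi_k(p)$ for uniform $k$ modulo $p$. Take real $\abs{c_p}\le1$, take $y\ge16$, and set
\[
P(k)=\sum_{p\le y}\frac{c_p(\chi_k(p)-\E\xi_p)}{\sqrt p},\qquad S=\sum_{p\le y}\frac{c_p^2}p.
\]
Suppose $y^j\le Y^{1/10}$. Every monomial in $P(k)^{2j}$ has period at most $y^{2j}$. So the sum of $P(k)^{2j}$ over $\abs{k}\le Y$ equals the number of terms times the corresponding moment of the random model, with an error $O(Yy^{3j}16^j)=O(Y^{3/2})$. Since $\abs{\xi_p}\le1$, Hoeffding's inequality says that the model exceeds $V$ in absolute value with probability at most $2e^{-V^2/(2S)}$. Its moment of order $2j$ is thus at most $2\,j!(2S)^j$. Hence, for $V\ge1$,
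\begin{equation}\label{tails}
\#\{\abs{k}\le Y:\abs{P(k)}\ge V\}\ll Y^2j!\,(2S/V^2)^j+Y^{3/2}.
\end{equation}

Let $\mathcal N(V)$ count the remaining $k$ with $\log\abs{L(\frac12+it,\chi_k)}\ge\mathcal M+V$, where $V\ge\epsilon\mathcal L$. By \eqref{SoundIneq} with $x=\log Y$, we may suppose $V\ll\log Y/\mathcal L$. Apply \eqref{SoundIneq} with $x=Y^{A/V}$, where $A$ is a large constant depending on $\epsilon$, and put $c_p=w_x(p)\cos(t\log p)$.

The prime powers $p^j$ with $j\ge3$ contribute $O(1)$. We have $\sum_{p\mid2F(k)}1/p\ll\log\mathcal L$ and $\sum_{x<p\le Y}1/p\ll\log V$. So, by \eqref{bias}, the squares of primes together with $\sum_{p\le x}c_p\E\xi_p/\sqrt p$ contribute $\mathcal M+O(\log V)$. Let $z=x^{1/\mathcal L}$, and let $P_1$ and $P_2$ be the parts of $P$ with $p\le z$ and with $z<p\le x$. If $A$ is large enough, every $k$ counted by $\mathcal N(V)$ satisfies
\[
P_1(k)\ge V_1:=(1-\epsilon)V\qquad\text{or}\qquad P_2(k)\ge V/A.
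\]
A large $A$ also ensures that $z\ge16$.

For $P_2$ we have $S\ll\log\mathcal L$, and we take $j=\lfloor V/(10A)\rfloor$ in \eqref{tails}. The first term there is then at most $Y^2V^{-j/2}\ll Y^2e^{-(r+1)V}$.

For $P_1$ we have $S\le\mathcal V$, and any $j\le V\mathcal L/(10A)$ is allowed. If $V\le\mathcal L^{3/2}$, we take $j=\lfloor V_1^2/(2\mathcal V)\rfloor$, and the first term is $\ll Y^2\mathcal L\exp(-V_1^2/(2\mathcal V))$. If $V>\mathcal L^{3/2}$, we take $j=\lfloor V\rfloor$, and it is at most $Y^2(8\mathcal L/V)^j\ll Y^2e^{-(r+1)V}$.

Altogether,
\[
\mathcal N(V)\ll Y^2\mathcal L\exp\Bigl(-\frac{(1-\epsilon)^2V^2}{2\mathcal V}\Bigr)+Y^2e^{-(r+1)V}+Y^{3/2}.
\]
The sum to be estimated is $\ll e^{r\mathcal M}\bigl(Y^2e^{r\epsilon\mathcal L}+\int e^{rV}\mathcal N(V)\dd V\bigr)$, the integral being over $\epsilon\mathcal L\le V\ll\log Y/\mathcal L$. This gives the required bound.
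\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{secMain}

We use Theorem~\ref{Level}, which is proved in the next section, with
\[
\tilde v(u)=e^{u^2}\cos(\pi u)\frac{\Gamma(\frac14+\frac{a+u}2)}{\Gamma(\frac14+\frac a2)}.
\]
The cosine cancels the poles of the gamma function, so $\tilde v$ is entire, and $\tilde v(0)=1$.

Let $k\in\mathcal F$ with $W(k/X)\ne0$, and put $Q_k=(8\abs{F(k)}/\pi)^{1/2}\asymp X^2$. The function $Q_k^s\Gamma(\frac{s+a}2)L(s,\chi_k)$ is entire and invariant under $s\mapsto1-s$, and $e^{u^2}\cos(\pi u)$ is even. Therefore
\begin{equation}\label{AFE}
L(\tfrac12,\chi_k)=\frac{2}{2\pi i}\int_{(1)}L(\tfrac12+u,\chi_k)\tilde v(u)Q_k^u\frac{\text{d}u}u=2\int_0^{Q_k}B_k(N)\frac{\text{d}N}N.
\end{equation}
Let $D=X^2(\log X)^{-80C}$, with $C$ as in Theorem~\ref{Level}. We split the last integral at $D$.

First take $N>D$. For any non-principal $\chi_k$,
\begin{equation}\label{Bline}
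B_k(N)=\frac1{2\pi}\int_{-\infty}^\infty L(\tfrac12+it,\chi_k)\tilde v(it)N^{it}\dd t.
\end{equation}
For $\abs{t}\le\log X$, we combine \eqref{oneline} with the case $r=1$ of \eqref{sharp} to find
\[
\sum_kW(k/X)\abs{L(\tfrac12+it,\chi_k)}\ll X^2(\log X)^{1/4+\epsilon}(1+\abs{t}^{-1})^{3/4}.
\]
The right side is integrable at $t=0$. Larger $\abs{t}$ are negligible, by \eqref{crude} and the Gaussian decay of $\tilde v$. Since $\log(Q_k/D)\ll\log\log X$, the range $D<N\le Q_k$ contributes $O(X^2(\log X)^{1/4+2\epsilon})$ to $M(\frac12;X)$.

Now take $N\le D$. For $N\le1$, both the sum and the main term in Theorem~\ref{Level} are $O(X^2N)$. For $1\le N\le D$, the error term integrates to $O(X^2)$. So this range contributes
\[
\frac{2X^2\widehat W(0)}{2\pi i}\int_{(1)}\frac{\zeta(1+2u)U(\frac12+u)}{L(1+u,E)}\tilde v(u)D^u\frac{\text{d}u}u+O(X^2).
\]
We move the contour to the imaginary axis, with a small fixed indentation to the left of the origin. By \eqref{oneline} the new integral is $O(1)$. The double pole at $u=0$ has residue
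\[
\frac{U(\frac12)}{2L(1,E)}\log D+O(1).
\]
As $\log D=2\log X+O(\log\log X)$, the theorem follows.

\section{Proof of Theorem~\ref{Level}}\label{secLevel}

Put $R=(X^2/N)^{1/20}$, so that $1\le R\le X^{1/10}$. For $F(k)$ odd, we replace the condition that $F(k)$ be square-free by the factor
\[
\beta(k)=\sum_{\ell\le R,\ \ell^2\mid F(k)}\mu(\ell).
\]
This changes only the terms counted in Lemma~\ref{squares}(ii), and changes the coefficient of each by at most $1+\abs{\beta(k)}$. On expanding the fourth power, and using \eqref{density} with $R^8\le X$, we see that $\sum_kW(k/X)\beta(k)^4\ll X^2$. When $F(k)$ is odd, $\chi_k$ is non-principal. So \eqref{Bline} and \eqref{crude} bound the fourth moment of $B_k(N)$ over these $k$ by $X^2(\log X)^C$. By H\"older's inequality, the replacement costs
\begin{equation}\label{sieveerror}
O\bigl(X^2R^{-1/4}(\log X)^C\bigr).
\end{equation}

We are left with $\sum\mu(\ell)T_\ell$, taken over odd $\ell\le R$, where
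\[
T_\ell=\sum_{(n,2\ell)=1}\frac{v(n/N)}{\sqrt n}\sum_{k\in\Z^2}\theta(k)\chi_k(n)W(k/X).
\]
Here $\theta(k)$ is $1$ if $F(k)$ is odd and divisible by $\ell^2$, and is $0$ otherwise. The function $\theta$ has period $q=2\ell^2$, and is unchanged when $k$ is multiplied by a unit modulo $q$. Put
\[
\widehat\theta(h)=q^{-2}\sum_{k\bmod q}\theta(k)e(h\cdot k/q),\qquad\widehat W(\xi)=\int_{\R^2}W(x)e(-x\cdot\xi)\dd x,
\]
so that $\abs{\widehat\theta(h)}\le1$. Poisson summation modulo $qn$ and the Chinese remainder theorem give
\begin{equation}\label{Poisson}
T_\ell=X^2\sum_{h\in\Z^2}\widehat\theta(h)\sum_{(n,2\ell)=1}\frac{G_n(h)}{n^{5/2}}\,v(n/N)\,\widehat W\Bigl(\frac{Xh}{qn}\Bigr).
\end{equation}

The term $h=0$ equals
\[
\frac{X^2\widehat W(0)\widehat\theta(0)}{2\pi i}\int_{(1/\log X)}\sum_{(n,2\ell)=1}\frac{G_n(0)}{n^{5/2+u}}\,\tilde v(u)N^u\dd u.
\]
By \eqref{bias} the series converges absolutely on this line, and is $O((\log X)^C)$. Also $\widehat\theta(0)\le\varrho(\ell)$. We may therefore extend the sum to all odd $\ell$, with an error that is absorbed in \eqref{sieveerror}. With $s=\frac12+u$, the sum over $\ell$ and $n$ is then an Euler product. Its factor at an odd prime is
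\[
\int_{\Z_p^2}\bigl(1-\chi_k(p)p^{-s}\bigr)^{-1}\dd k-\varrho(p)=Z_p(s),
\]
and its factor at $2$ is the measure of $\Omega_2$, which is $Z_2(s)$. This yields the main term of the theorem.

It remains to treat $h\ne0$. Put $K=qN/X$ and
\[
f_h(y)=y^{-1}v(y)\widehat W\Bigl(\frac h{Ky}\Bigr),\qquad\tilde f_h(u)=\int_0^\infty f_h(y)y^{u-1}\dd y.
\]
The function $v$ and its derivatives decay faster than any power at both $0$ and $\infty$, and $\widehat W$ is a Schwartz function. Repeated integration by parts gives, for every $A$,
\begin{equation}\label{decay}
\tilde f_h(u)\ll_A(1+\abs{u})^{-A}(1+\abs{h}/K)^{-A},\quad0\le\Re u\le1.
\end{equation}
By Lemma~\ref{dualseries}, the sum over $n$ in \eqref{Poisson} is
\begin{equation}\label{dualint}
\frac1{2\pi iN}\int_{(1)}L(\tfrac12+u,\chi_{h^\perp})J(\tfrac12+u)\tilde f_h(u)N^u\dd u.
\end{equation}
We move the contour to $\Re u=0$. A pole is crossed, at $u=1/2$, only when $2F(h^\perp)$ is a non-zero square.

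On the new line we use $\tau(d)^Cd^{1/2}\ll d^{2/3}$. For $H\ge1$, H\"older's inequality and \eqref{crude} give
\begin{align*}
&\sum_{0<\abs{h}\le H}d(h)^{2/3}\abs{L(\tfrac12+it,\chi_{h^\perp})}\\
&\qquad\le\Bigl(\sum_{0<\abs{h}\le H}d(h)^{8/9}\Bigr)^{3/4}\Bigl(\sum_{\abs{h}\le H}\abs{L(\tfrac12+it,\chi_h)}^4\Bigr)^{1/4}\ll H^2(\log2H)^C(1+\abs{t})^C.
\end{align*}
We sum this over dyadic $H$, using \eqref{decay}. The integrals \eqref{dualint} on $\Re u=0$ then total $O(\ell N^{-1}K^2(\log X)^C)$, whether or not $K\ge1$.

The residue at $u=1/2$ is $\ll\ell N^{-1/2}\tau(d(h))^C\log(2\abs{h})(1+\abs{h}/K)^{-A}$. By \eqref{Neron}, the residues total $O(\ell N^{-1/2}K(\log X)^C)$.

Hence the terms $h\ne0$ contribute to $T_\ell$ an amount
\[
\ll\ell\bigl(q^2N+qXN^{1/2}\bigr)(\log X)^C\ll\ell^5XN^{1/2}(\log X)^C,
\]
since $N\le X^2$. Summing over $\ell\le R$, and noting that $XN^{1/2}=X^2R^{-10}$, we obtain $O(X^2R^{-4}(\log X)^C)$. This is absorbed in \eqref{sieveerror}, which is the error term claimed.

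\section{Proof of Theorem~\ref{Criterion}}\label{secCriterion}

Suppose that $L(\rho,E)=0$, where $\Re\rho=1-\eta$ and $\eta<\delta/(4+2\delta)$. By \eqref{oneline} we have $0<\eta<1/6$. Put $s_0=\frac32-\rho$, so that $\Re s_0=\frac12+\eta$. Choose a weight $W$ supported in so small a disc that $I(s_0)\ne0$. Fix $\sigma_1$ with $\Re s_0<\sigma_1<1$, and consider
\[
\Phi(s)=e^{s^2}L(\tfrac32-s,E)\Delta(s;X),\qquad\tfrac12\le\sigma\le\sigma_1.
\]
By \eqref{Zfactor},
\[
L(\tfrac32-s,E)Z(1-s)=\zeta(2-2s)U(1-s).
\]
The two poles at $s=1/2$ in the definition of $\Delta$ cancel, because $\gamma(\frac12)=1$ and $I(\frac12)=\widehat W(0)$. Thus $\Phi$ is holomorphic in the closed strip. It is bounded there, since every factor other than $e^{s^2}$ has polynomial growth.

On the line $\sigma=1/2$ our hypothesis gives $\Phi(s)\ll X^{2-\delta}$. On the line $\sigma=\sigma_1$, RH gives $L(s,\chi_k)\ll(X(1+\abs{t}))^\epsilon$, and so $\Phi(s)\ll X^{2+\epsilon}$. By the three lines theorem,
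\begin{equation}\label{threelines}
\Phi(s_0)\ll X^{2+\epsilon-\delta(1-\eta/(\sigma_1-1/2))}.
\end{equation}

On the other hand, the factor $L(\frac32-s_0,E)=0$ removes the first two terms of $\Delta$, leaving
\[
\Phi(s_0)=-e^{s_0^2}X^{4-4s_0}\gamma(s_0)I(s_0)\zeta(2-2s_0)U(1-s_0).
\]
Here $\Re(2-2s_0)=1-2\eta>1/2$, so the value of the zeta-function is non-zero by RH. The other factors are also non-zero. Therefore $\abs{\Phi(s_0)}\asymp X^{2-4\eta}$.

We compare this with \eqref{threelines} as $X\to\infty$, and then let $\epsilon\to0$ and $\sigma_1\to1$. The result is $4\eta\ge\delta(1-2\eta)$, contrary to our assumption on $\eta$.

\section{Proof of Theorem~\ref{Hyper}}\label{secHyper}

Write $\mathcal C$ as $w^2=2F(x,y)$, where $F$ is now an integral form of degree $2g+2$ with non-zero discriminant. Let $\lambda(p)$ be the coefficient of $p^{-s}$ in $L(s,\mathcal C)$, so that $\abs{\lambda(p)}\le2g$. The statements \eqref{bias}, \eqref{Neron} and \eqref{selfdual} remain valid, with the same proofs. Fix a weight $W$, and put $x=X^{2-\epsilon}$ and $\phi(n)=1-\log n/\log x$.

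Let $\chi$ be a primitive real character of conductor $q>1$. Apply the explicit formula \cite[Thm.~5.12]{IK} with the Fej\'er kernel. On RH the sum over zeros is non-negative, and so
\[
2\sum_{n\le x}\frac{\Lambda(n)\chi(n)\phi(n)}{\sqrt n}\le\log q+O(1).
\]
Suppose that $W(k/X)\ne0$ and that $2F(k)$ is not a square, and take $\chi$ to induce $\chi_k$. The powers of primes dividing $2F(k)$ contribute $O(\sqrt{\log X})$. The other squares of primes contribute $(\frac12+o(1))\log x$ to the left side, and higher powers contribute $O(1)$. Thus
\begin{equation}\label{Fejer}
2\sum_{p\le x}\frac{\chi_k(p)\phi(p)\log p}{\sqrt p}\le(2g+2)\log X-\tfrac12\log x+o(\log X).
\end{equation}

We sum \eqref{Fejer} with the weights $W(k/X)$. By \eqref{Neron}, the $k$ with $2F(k)$ a square may be included at a cost of $O(Xx^{1/2}(\log X)^C)=o(X^2)$. For odd $p$, Poisson summation gives
\[
\sum_kW(k/X)\chi_k(p)=\frac{X^2}{p^2}\sum_hG_p(h)\widehat W(Xh/p).
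\]
The non-zero $h$ divisible by $p$ are negligible, and for the others we insert \eqref{selfdual}.

Since $\sum_{h\ne0}\abs{\widehat W(Xh/p)}\ll(p/X)^2$, the term $\alpha_p$ contributes $O(x)$ in all. For the term $p\chi_{h^\perp}(p)$, consider the primes in an interval $(P,2P]$. If $2F(h^\perp)$ is not a square, RH and partial summation bound the sum over these primes by
\[
O\bigl(X^2P^{-1}(1+X\abs{h}/P)^{-4}\log^2(X\abs{h})\bigr).
\]
These $h$ contribute $O(P\log^2X)$. The remaining $h$ contribute $O(XP^{1/2}(\log X)^C)$, by the trivial bound and \eqref{Neron}. All the non-zero frequencies together therefore give $o(X^2)$.

The frequency $h=0$ is evaluated by \eqref{bias}. Since $\epsilon$ is arbitrary, we conclude on writing $y=\log x$ that
\[
T(y):=\sum_{p\le e^y}\frac{\lambda(p)\log p}{p}(y-\log p)\ge-\bigl(g+\tfrac12+o(1)\bigr)\frac{y^2}2
\]
as $y\to\infty$. Hence, as $u\to0^+$,
\[
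\frac{L'}L(1+u,\mathcal C)=-u^2\int_0^\infty T(y)e^{-uy}\dd y+O(1)\le\frac{g+\frac12+o(1)}u.
\]
Integrating from $u=\sigma-1$ to $u=1$ completes the proof.

\section{Future work}\label{secFuture}

Theorem~\ref{Level} saves a power of $X$ whenever $N\le X^{2-\epsilon}$, and the functional equation exchanges $N$ with a length of order $X^4/N$. What stands between our results and the hypothesis of Theorem~\ref{Criterion} is therefore the range $N=X^{2+o(1)}$. There the functional equation returns a sum over $n$ of the same length, and Poisson summation returns a sum over $k$ of the same length. We have bounded the part of this range nearest to $X^2$ by taking absolute values in $k$, which discards all cancellation between different characters. An asymptotic formula for these sums with any power saving, uniform in twists by $n^{it}$, is the natural next target. We have not found a way to obtain one.

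\end{document}
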